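# A short proof of compact generation for skein categories of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gunningham, Jordan and Vazirani that the $\mathrm{GL}_N$- and $\mathrm{SL}_N$-skein categories of $T^2$ have explicit compact projective generators and are Morita equivalent to finitely presented algebras. The crux is that certain sign idempotents generate the double affine Hecke algebra as a two-sided ideal. We deduce this, for a wider range of parameters, from one polynomial identity and a comparison of growth rates. The argument uses no representation theory of affine or double affine Hecke algebras.

## 1. Introduction

The skein category of a surface is built from ribbon graphs coloured by representations of a quantum group. It has an object for every representation, so there is no evident reason for it to be governed by a single algebra. Gunningham, Jordan and Vazirani [GJV24] proved that on the torus, in type $A$, it is, and they used this to compute the skein modules of $T^3$. Their theorem is also the starting point of later work on mapping tori [BJVV25]. As far as we know, theirs is the only published proof.

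This paper gives a more elementary one. We list the results beginning with the numerical consequences and ending with the algebraic statement behind them.

Throughout, $G$ is $\mathrm{GL}_N$ or $\mathrm{SL}_N$, and $V$ is its defining representation. The ground field $\mathcal K$ has characteristic zero and contains $t^{1/N}$, where the quantum parameter $t$ is not a root of unity.

### 1.1. The skein module of the three-torus

Let $\mathcal P(N)$ be the number of partitions of $N$, and let $J_3(d)$ be the number of elements of order $d$ in $(\mathbb Z/d)^3$.

**Theorem 1.1** ([GJV24, Theorems 1.3, 1.4]). *If $t$ is transcendental, then*
$$\dim \mathrm{SkMod}_{\mathrm{GL}_N}(T^3)=\mathcal P(N),\qquad \dim \mathrm{SkMod}_{\mathrm{SL}_N}(T^3)=\sum_{\lambda\vdash N}\gcd(\lambda)^3=\sum_{d\mid N}J_3(d)\,\mathcal P(N/d).$$

As in [GJV24], this follows from the next theorem and the description of the skein algebra in [GJV23]. None of our other results uses [GJV23].

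### 1.2. The skein category of the two-torus

Write $\mathrm{Dist}_X$ for a point of $T^2$ labelled by a representation $X$, and $\mathrm{Dist}$ for the empty labelling. The main theorem is the following.

**Theorem 1.2** ([GJV24, Theorem 1.5]).

1. *$\mathrm{Dist}$ is a compact projective generator of $\mathrm{SkCat}_{\mathrm{GL}_N}(T^2)\text{-mod}$. Hence the skein category is Morita equivalent to the skein algebra $\mathrm{End}(\mathrm{Dist})$.*
2. *$\bigoplus_{m=0}^{N-1}\mathrm{Dist}_{V^{\otimes m}}$ is a compact projective generator of $\mathrm{SkCat}_{\mathrm{SL}_N}(T^2)\text{-mod}$, and there are no nonzero morphisms between distinct summands. Hence the skein category is Morita equivalent to $\prod_{m=0}^{N-1}\mathrm{End}(\mathrm{Dist}_{V^{\otimes m}})$.*
3. *Both skein categories are Morita equivalent to finitely presented algebras.*

### 1.3. The relative skein algebras

Let $D=\Lambda^NV$. For $\mathrm{SL}_N$ put $W_n=V^{\otimes n}$. For $\mathrm{GL}_N$ we always assume $N\mid n$ and put $W_n=V^{\otimes n}\otimes D^{-n/N}$. The *relative skein algebra* is $E_n=\mathrm{End}(\mathrm{Dist}_{W_n})$.

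Let $e_m$ be the antisymmetrizer on the first $m$ strands. An idempotent $e$ in an algebra $A$ is *full* if $AeA=A$.

**Theorem 1.3.**

1. *For $n\ge N$, the idempotent $e_N$ is full in $E_n$.*
2. *For $n\ge 1$, the algebra $E_n$ is spanned by braids.*

Part (1) is [GJV24, Theorem 1.12]. When $N\mid n$, part (2) is [GJV24, Corollary 1.17], where it is deduced from [GJV23]. We prove it directly for all $n$, by adapting an idea of Morton and Samuelson [MS21]. It is needed only for Theorem 1.2(3), for which we did not find a separate argument in [GJV24].

### 1.4. The double affine Hecke algebras

Let $\mathbb H_n$ be a type $A$ double affine Hecke algebra (DAHA), of either the $\mathrm{GL}$ or the $\mathrm{SL}$ kind, with parameters related by $q=t^{-2k}$. Precise conventions are in Section 3.2. Let $e_{m^j}$ be the product of the antisymmetrizers on $j$ consecutive groups of $m$ strands.

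**Theorem 1.4.** *If $j,m$ are positive integers with $jm\le n$ and $k(jm-1)<jn$, then $e_{m^j}$ is full in $\mathbb H_n$.*

This contains the key result [GJV24, Theorem 5.1], which assumes $j\le k$ and $km\le n$. It also contains [GJV24, Proposition 5.14], on negative and irrational $k$.

The proof in [GJV24] begins by reducing to modules on which the commuting generators $Y_i$ act locally finitely, following Bezrukavnikov and Etingof [BE09]. It then applies the Bernstein–Zelevinsky classification by multisegments and an analysis of the composition factors of standard modules. Two successive rearrangement procedures produce a constituent that the idempotent does not kill. From that proof we keep the reduction of skein theory to the DAHA, and the use of the rotation $\pi$ to shift eigenvalues of the $Y_i$. The remaining steps are replaced by the following argument, sketched here for $j=1$.

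Suppose that $e_b\neq0$ and $e_{b+1}=0$ in some quotient of $\mathbb H_n$. Fuse the first $b$ strands with $e_b$. The double braiding of this block with any other strand is then a scalar. Carry the other $n-b$ strands once round the torus, and measure eigenvalues of the $Y_i$ by their logarithms to base $t^2$. Each eigenvalue outside the block rises by $k-1$. The sum of the $b$ eigenvalues inside the block rises by $n-b$, although each of them is one of the $n$ old eigenvalues. This can be repeated indefinitely only if $n-b\le b(k-1)$. In skein theory $k=n/N$, and the inequality says $b\ge N$.

### 1.5. Outline

Sections 2 and 3 recall standard facts about skeins and Hecke algebras. Section 4, the core of the paper, proves Theorem 1.4. Section 5 deduces Theorems 1.2 and 1.3, and Section 6 deduces Theorem 1.1.

## 2. Preliminaries on skein theory

Let $\mathrm{Rep}_t(G)$ be the ribbon category of finite-dimensional representations of the quantum group. We use the following standard facts; see [CP94], and [Sik05] for (Q3).

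**(Q1)** The category is semisimple. It is graded by a *degree*, in $\mathbb Z$ for $\mathrm{GL}_N$ and in $\mathbb Z/N$ for $\mathrm{SL}_N$, and $\deg V=1$. The object $D$ is invertible, and it is trivial for $\mathrm{SL}_N$. Every simple object for $\mathrm{SL}_N$, and every simple object of degree $0$ for $\mathrm{GL}_N$, is a summand of some $W_n$.

**(Q2)** The braiding of $V\otimes V$ is $T$ for $\mathrm{GL}_N$ and $t^{-1/N}T$ for $\mathrm{SL}_N$, where $(T-t)(T+t^{-1})=0$. The image of $e_N$ on $V^{\otimes N}$ is $D$. For $\mathrm{GL}_N$, the double braiding of $D$ with an object of degree $m$ is the scalar $t^{2m}$.

**(Q3)** Every simple object is a summand of a tensor product of copies of $V$ and $V^*$. For $\mathrm{GL}_N$, morphisms between such products are spanned by framed oriented tangles. For $\mathrm{SL}_N$ one must also allow $N$-valent sources and sinks. An adjacent source and sink can be replaced by a multiple of $e_N$.

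The objects of $\mathrm{SkCat}_G(T^2)$ are finite sets of framed points labelled by objects of $\mathrm{Rep}_t(G)$. Morphisms are linear combinations of coloured ribbon graphs in $T^2\times I$, modulo the relations that hold in a ball. We call the $I$-direction *vertical*, and we fix circles $\alpha,\beta\subset T^2$ meeting once.

The category $\mathrm{SkCat}_G(T^2)\text{-mod}$ consists of the contravariant linear functors to vector spaces. The representable objects $\mathrm{Dist}_X$ are compact projective, depend additively on $X$, and together generate. Ribbon graphs preserve total degree, so
$$\mathrm{Hom}(\mathrm{Dist}_X,\mathrm{Dist}_{X'})=0\quad\text{if }\deg X\ne\deg X'. \tag{2.1}$$

## 3. Preliminaries on Hecke algebras

### 3.1. The finite Hecke algebra

The algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-t)(T_i+t^{-1})=0$. The antisymmetrizer $e_m\in H_m\subseteq H_n$ is the idempotent of the character $T_i\mapsto -t^{-1}$. Put
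$$L_{b+1}=T_b\cdots T_2T_1\,T_1T_2\cdots T_b .$$

We need three classical facts [Mat99].

- $H_n$ is split semisimple, with simple modules $S^\lambda$ for $\lambda\vdash n$. The restriction of $S^\lambda$ to $H_{n-1}$ is the sum of the $S^\mu$ with $\mu$ obtained by removing one box.
- For $\lambda\vdash b+1$, the Jucys–Murphy element $L_{b+1}$ acts on $S^\mu\subseteq S^\lambda$ by $t^{2\kappa}$. Here $\kappa$ is the column index of the removed box minus its row index.
- For $\mu\vdash jm$, we have $e_{m^j}S^\mu\ne0$ exactly when the transpose of $\mu$ dominates $(m^j)$. This is Young's rule.

Fix $j\ge1$. Let $z_b\in H_b$ be the central idempotent acting on $S^\mu$ by $1$ if $\mu$ has at most $j$ columns, and by $0$ otherwise. Thus $z_1=1$. For $j=1$, which is the only case used in skein theory, $z_b=e_b$.

**Lemma 3.1.**

1. *$z_{jm}$ lies in the two-sided ideal of $H_{jm}$ generated by $e_{m^j}$.*
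2. *$(L_{b+1}-t^{2j})\,z_b\,(1-z_{b+1})=0$ in $H_{b+1}$.*

*Proof.* A partition of $jm$ with at most $j$ parts dominates $(m^j)$, so (1) follows from Young's rule and semisimplicity.

For (2), evaluate on $S^\lambda$. The factor $1-z_{b+1}$ vanishes unless $\lambda$ has more than $j$ columns. If it does, and removing a box leaves at most $j$ columns, then that box lies in row $1$ and column $j+1$. So $L_{b+1}$ acts on $z_bS^\lambda$ by $t^{2j}$. ∎

### 3.2. The double affine Hecke algebra

**Definition 3.2.** For $q,c\in\mathcal K^\times$, the algebra $\mathbb H_n=\mathbb H_n(q,t,c)$ is generated by $H_n$, commuting invertible elements $Y_1,\dots,Y_n$, and an invertible element $\pi$, subject to
$$
\begin{aligned}
T_iY_iT_i&=Y_{i+1}, & T_iY_l&=Y_lT_i\quad(l\ne i,i+1),\\
\pi T_i\pi^{-1}&=T_{i+1}\quad(i\le n-2), & \pi^nT_i&=T_i\pi^n,\\
\pi Y_i\pi^{-1}&=c\,Y_{i+1}\quad(i\le n-1), & \pi Y_n\pi^{-1}&=c\,q^{-1}Y_1 .
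\end{aligned}
$$

The $\mathrm{GL}_n$ DAHA is the case $c=1$. The two $\mathrm{SL}$ algebras of [GJV24, Section 3], with parameter $\boldsymbol q$, are quotients of the case $c=\boldsymbol q^{-2}$, $q=\boldsymbol q^{-2n}$. Fullness passes along any unital homomorphism, so Theorem 1.4 applies to all three.

The first line of relations shows that $T_i$ commutes with $Y_i+Y_{i+1}$ and with $Y_iY_{i+1}$. Hence a Laurent polynomial in the $Y_i$ that is symmetric in $Y_1,\dots,Y_b$ commutes with $H_b$.

**Notation 3.3.** For $k\in\mathbb Q$, we write $q=t^{-2k}$ if $q^a=t^{-2ak}$ for some positive integer $a$ with $ak\in\mathbb Z$. If there is no such $k$, then $q$ and $t$ are multiplicatively independent, and we set $k=0$. In either case, a suitable linear functional on $\overline{\mathcal K}^\times\otimes\mathbb Q$ gives a group homomorphism
$$v:\overline{\mathcal K}^\times\to\mathbb Q\quad\text{with}\quad v(t^2)=1,\quad v(q^{-1})=k .$$

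## 4. Morita equivalences for the DAHA

Theorem 1.4 is a consequence of the following inequality.

**Proposition 4.1.** *Let $\mathbb H_n\to A$ be a homomorphism of algebras, and let $1\le b<n$. If $z_b\ne0$ and $z_{b+1}=0$ in $A$, then $kb\ge jn$.*

We may assume $c=1$. Indeed, tensor $A$ with the quantum torus on invertible generators $f,g$ with $fg=c^{-1}gf$, and replace $\pi$ and $Y_i$ by $\pi\otimes f$ and $Y_i\otimes g$. This does not affect the hypotheses.

Put $z=z_b$, $r=n-b$ and $\eta=q^{-1}t^{-2j}$. With $x$ a central variable, put
$$P(x)=z\prod_{i\le b}(x-Y_i).$$
The coefficients of $P$, and the elements $zY_i$ for $i>b$, lie in the algebra $zAz$, whose unit is $z$.

**Lemma 4.2.** *There is an automorphism $\theta$ of $zAz$ such that $\theta(zY_1\cdots Y_n)=q^{-r}zY_1\cdots Y_n$ and*
$$\theta(zY_i)=\eta\,zY_i\qquad(i>b), \tag{4.1}$$
$$\theta(P(x))\prod_{i>b}(x-t^{-2j}Y_i)=P(x)\prod_{i>b}(x-Y_i). \tag{4.2}$$

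*Proof.* For $1\le i\le r$, let $\gamma_i=T_iT_{i+1}\cdots T_{i+b-1}$. This braid moves one strand across a block of $b$ strands. For $1\le i\le r+1$, let $z^{(i)}=\pi^{i-1}z\pi^{1-i}$, which is $z$ with all indices raised by $i-1$. The braid relations give $\gamma_iT_l=T_{l+1}\gamma_i$ for $i\le l\le i+b-2$, and therefore
$$\gamma_iz^{(i)}=z^{(i+1)}\gamma_i .$$

Since $z_{b+1}=0$, Lemma 3.1(2) gives $L_{b+1}z=t^{2j}z$. Also
$$Y_{b+1}=T_b\cdots T_1Y_1T_1\cdots T_b=L_{b+1}\gamma_1^{-1}Y_1\gamma_1 .$$
As $Y_{b+1}$ commutes with $z$, we get $Y_1\gamma_1z=t^{-2j}\gamma_1zY_{b+1}$. Conjugating by $\pi^{i-1}$ yields
$$Y_i\gamma_iz^{(i)}=t^{-2j}\gamma_iz^{(i)}Y_{b+i}.$$

Now let $u=\gamma_r\cdots\gamma_1$. The element $Y_i$ commutes with $\gamma_l$ for $l>i$, and $Y_{b+i}$ commutes with $\gamma_l$ for $l<i$. Hence
$$uz=z^{(r+1)}u,\qquad u^{-1}Y_iu\,z=t^{-2j}zY_{b+i}\quad(1\le i\le r). \tag{4.3}$$

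By the first equation, $\xi=\pi^{-r}u$ commutes with $z$. Define $\theta(a)=\xi^{-1}a\xi$. The relations for $\pi$ give
$$\xi^{-1}Y_i\xi=u^{-1}Y_{r+i}u\quad(i\le b),\qquad \xi^{-1}Y_{b+i}\xi=q^{-1}u^{-1}Y_iu\quad(i\le r).$$
Symmetric polynomials in $Y_1,\dots,Y_n$ commute with $u$, so $\theta$ multiplies $zY_1\cdots Y_n$ by $q^{-r}$. The second of these formulas and (4.3) give (4.1). Finally,
$$\prod_{i=1}^n(x-Y_i)\,z=\Big(u^{-1}\prod_{i>r}(x-Y_i)\,u\Big)\Big(u^{-1}\prod_{i\le r}(x-Y_i)\,u\Big)z=\theta(P(x))\prod_{i>b}(x-t^{-2j}Y_i),$$
which is (4.2). ∎

*Proof of Proposition 4.1.* Let $C\subseteq zAz$ be the subalgebra generated by the coefficients of $P$, the elements $zY_i$ for $i>b$, and $z(Y_1\cdots Y_n)^{-1}$. It is commutative, finitely generated and nonzero, so there is a homomorphism $\chi:C\to\overline{\mathcal K}$.

By (4.2), $\theta(P)$ is the quotient of two monic polynomials with coefficients in $C$. Long division shows that its coefficients also lie in $C$. The other generators are rescaled by $\theta$, so $\theta(C)\subseteq C$.

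For $s\ge0$ let $P_s=\chi\theta^s(P)$, a monic polynomial of degree $b$. For $i>b$ let $a_i=\chi(zY_i)$. The $a_i$ and the roots of $P_s$ are nonzero, because $zY_1\cdots Y_n$ is a unit of $C$. Applying $\chi\theta^s$ to (4.2), and using (4.1), gives
$$P_{s+1}(x)\prod_{i>b}(x-t^{-2j}\eta^sa_i)=P_s(x)\prod_{i>b}(x-\eta^sa_i). \tag{4.4}$$

Apply $v$ to the $b$ roots of $P_s$, counted with multiplicity. Let $\Sigma_s$ be the sum and $M_s$ the maximum of the resulting numbers. Comparing constant terms in (4.4) gives $\Sigma_{s+1}=\Sigma_s+rj$.

By (4.4) again, each root of $P_{s+1}$ is a root of $P_s$ or one of the $\eta^sa_i$. Since $v(\eta)=k-j$, induction gives $M_s\le M+s\max(k-j,0)$, where $M$ is the largest of $M_0$ and the $v(a_i)$. Thus for all $s$,
$$\Sigma_0+s\,rj=\Sigma_s\le bM_s\le bM+s\,b\max(k-j,0).$$
Letting $s\to\infty$ gives $rj\le b\max(k-j,0)$. As $rj>0$, this says $(n-b)j\le b(k-j)$, that is, $jn\le kb$. ∎

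*Proof of Theorem 1.4.* Suppose that $A=\mathbb H_n/\mathbb H_ne_{m^j}\mathbb H_n$ is nonzero. In $A$ we have $z_1=1\ne0$, while $z_{jm}=0$ by Lemma 3.1(1). So $z_b\ne0$ and $z_{b+1}=0$ for some $b$ with $1\le b\le jm-1$. By Proposition 4.1, $k>0$ and $jn\le kb\le k(jm-1)$. This contradicts the hypothesis. ∎

## 5. Applications to the skein category

### 5.1. Elliptic Schur–Weyl duality

The following homomorphism is well known [Jor09, JV21]. We derive it in order to fix the value of $k$. For $\mathrm{GL}_N$, write $d=n/N$, and call the point labelled $D^{-d}$ the *extra point*. In a *braid*, the extra point stays fixed.

**Proposition 5.1.** *Let $n\ge1$ and $q=t^{-2n/N}$. Let $c=1$ for $\mathrm{GL}_N$ and $c=t^{-2/N}$ for $\mathrm{SL}_N$. The action of $H_n$ on $V^{\otimes n}$ extends to a homomorphism $\mathbb H_n(q,t,c)\to E_n$ whose image is the span of the braids.*

*Proof.* Place the labelled points in order along $\alpha$, with the extra point last, and use the constant framing of the torus. Let $\sigma_i$ be the braiding of the points $i$ and $i+1$. Let $y_i$ carry the $i$th point once round in the direction of $\beta$, oriented so that $\sigma_iy_i\sigma_i=y_{i+1}$. Let $\rho$ rotate each point along $\alpha$ to the next position. The $y_i$ commute, and $\sigma_i$ commutes with $y_l$ for $l\ne i,i+1$. Conjugation by $\rho$ raises all indices by one, cyclically.

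For $\mathrm{SL}_N$, put
$$T_i=t^{1/N}\sigma_i,\qquad Y_i=t^{2(i-1)/N}y_i,\qquad \pi=\rho .$$
Then $T_iY_iT_i=Y_{i+1}$ and $\pi Y_i\pi^{-1}=cY_{i+1}$ for $i<n$, while $\pi Y_n\pi^{-1}=t^{2(n-1)/N}Y_1=cq^{-1}Y_1$.

For $\mathrm{GL}_N$, put $T_i=\sigma_i$ for $i<n$, $Y_i=y_i$ and $\pi=\rho\sigma_n$. Conjugation by $\pi$ raises the indices of $Y_1,\dots,Y_{n-1}$ and $T_1,\dots,T_{n-2}$. By (Q2) we have $\sigma_n^2=t^{-2d}$, so
$$\pi Y_n\pi^{-1}=\rho\,y_{n+1}\sigma_n^{-2}\rho^{-1}=t^{2d}Y_1=q^{-1}Y_1 .$$

In both cases $\pi^n$ carries the row of $V$-points round $\alpha$ as a whole, so it commutes with the $T_i$. Finally, $\sigma_1,\dots,\sigma_{n-1}$, $y_1$ and $\pi$ generate the braid group of the closed or punctured torus [Bel04]. ∎

*Proof of Theorem 1.3(1).* Here $k=n/N$, so $k(N-1)<n$. Apply Theorem 1.4 with $j=1$ and $m=N$, and then Proposition 5.1. ∎

### 5.2. Generators

*Proof of Theorem 1.2(1) and (2).* Let $n\ge N$. By (Q2), the image of $e_N$ on $\mathrm{Dist}_{W_n}$ is $\mathrm{Dist}_{W_{n-N}}$. By Theorem 1.3(1) we can write $1=\sum_l a_le_Na_l'$ in $E_n$. This exhibits $\mathrm{Dist}_{W_n}$ as a summand of a finite sum of copies of $\mathrm{Dist}_{W_{n-N}}$. By induction, the objects $\mathrm{Dist}_{W_m}$ with $0\le m<N$ generate every $\mathrm{Dist}_{W_n}$. For $\mathrm{SL}_N$, part (2) now follows from (Q1) and (2.1).

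For $\mathrm{GL}_N$, we have shown that $\mathrm{Dist}$ generates $\mathrm{Dist}_X$ whenever $\deg X=0$. It remains to see that $\mathrm{Dist}_X=0$ if $X$ has degree $m\ne0$, for which we repeat an argument of [GJV24, Section 7].

Let $\ell\in\mathrm{End}(\mathrm{Dist}_X)$ consist of the vertical strand and a parallel of $\beta$ coloured by $D$. It is invertible, because $D$ is. Slide the circle once round in the direction of $\alpha$. It passes through the strand once and returns to its starting position, so $\ell=t^{\pm2m}\ell$ by (Q2). Hence $\ell=0$, and so $\mathrm{Dist}_X=0$. ∎

### 5.3. Finite presentation

Morton and Samuelson [MS21] removed closed components from HOMFLYPT tangles by sliding them round the torus, and we use the same device. We also use a theorem of de Graaf and Schrijver [dGS97]: *a generic closed curve on a surface can be brought to minimal self-intersection by isotopies and Reidemeister moves, none of which increases the number of crossings.*

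*Proof of Theorem 1.3(2).* Let $B\subseteq E_n$ be the span of the braids, which is a subalgebra.

By (Q3), $E_n$ is spanned by framed oriented tangles coloured by $V$. For $\mathrm{SL}_N$, this is because sources and sinks are equal in number and can be removed in pairs. For $\mathrm{GL}_N$, the tangles are accompanied by a vertical strand at the extra point. We can arrange this because $D$ is invertible, so that strands coloured $D^{-d}$ may be reconnected at the cost of a scalar. Changes of framing contribute only nonzero scalars, and we ignore them.

Represent a tangle by a diagram on $T^2$, after moving each top endpoint slightly, in any direction, off the bottom one. We show by induction on $h$ that every diagram with $h$ crossings lies in $B$. By (Q2) and the inductive hypothesis, switching a crossing in such a diagram multiplies it by a nonzero scalar modulo $B$.

If the diagram has no closed component, switch crossings so that the arcs lie in separate layers and each rises monotonically. The result is a braid, so the diagram lies in $B$.

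In general, also put each closed component in its own layer below the arcs. The tangle becomes the product of a braid and elements $[K]$, each consisting of vertical strands and one knot $K$ with at most $h$ crossings. It suffices to prove that $[K]\in B$.

Pass $K$ through a vertical $V$-strand and apply (Q2). The correction term joins $K$ to that strand. It has no closed component and at most $h$ crossings, so it lies in $B$. Modulo $B$, passing through a $V$-strand therefore multiplies $[K]$ by $t^{\pm2/N}$ for $\mathrm{SL}_N$ and by $1$ for $\mathrm{GL}_N$. Passing through the extra strand multiplies it by $t^{\pm 2n/N}$. The signs are determined by the direction of passage.

Suppose that $K$ is not null-homologous. Translate it once round $\alpha$ or $\beta$, chosen to have intersection number $\nu\ne0$ with $K$. Counted with signs, it passes $\nu$ times through each vertical strand. Thus $[K]\equiv t^{\pm2n\nu/N}[K]$ modulo $B$, and so $[K]\in B$.

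Otherwise $K$ is null-homotopic in $T^2$. By [dGS97], its projection can be shrunk to a small circle without increasing the number of crossings. Each step can be realized on $K$ by isotopies, crossing switches and passages through vertical strands. Modulo $B$, each of these multiplies $[K]$ by a nonzero scalar. A small circle is a scalar, so again $[K]\in B$. ∎

*Proof of Theorem 1.2(3).* The subalgebra of $\mathbb H_n$ generated by $H_n$ and $\pi^{\pm1}$ is a quotient of the extended affine Hecke algebra. It therefore equals $\mathcal K[X_1^{\pm1},\dots,X_n^{\pm1}]\,H_n$ for suitable commuting elements $X_i$; see [Che05]. The defining relations let us move all the $Y_i$ to the right, so
$$\mathbb H_n=\mathcal K[X_1^{\pm1},\dots,X_n^{\pm1}]\;H_n\;\mathcal K[Y_1^{\pm1},\dots,Y_n^{\pm1}].$$
Thus $\mathbb H_n$ is a finitely generated module over the Noetherian ring $\mathcal K[X^{\pm1}]\otimes\mathcal K[Y^{\pm1}]$, where the two factors act on the left and on the right. Two-sided ideals are submodules, so they are finitely generated. Hence every quotient of the finitely presented algebra $\mathbb H_n$ is finitely presented. By Proposition 5.1 and Theorem 1.3(2), this applies to $E_n$ for $n\ge1$.

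By Theorem 1.3(1), $E_N$ is Morita equivalent to $e_NE_Ne_N\cong E_0$. So the skein category is Morita equivalent to $E_N$ for $\mathrm{GL}_N$, and to $E_1\times\dots\times E_N$ for $\mathrm{SL}_N$. Both algebras are finitely presented. ∎

## 6. Hochschild homology and the three-torus

For completeness we deduce Theorem 1.1. The strategy is that of [GJV24, Sections 4 and 7], with the computation recast as a count of conjugacy classes; compare [BJVV25]. In this section $t$ is transcendental.

Let $\Lambda$ be $\mathbb Z^N$ for $\mathrm{GL}_N$ and $\mathbb Z^N/\mathbb Z(1,\dots,1)$ for $\mathrm{SL}_N$. Let $\mathbb L=\Lambda\oplus\Lambda$, with the symplectic form $\omega$ induced by the Cartan pairing. Let $\mathcal D$ be the quantum torus with basis $\mathcal X_a$ for $a\in\mathbb L$, and product $\mathcal X_a\mathcal X_{a'}=t^{\omega(a,a')}\mathcal X_{a+a'}$. For $\mathrm{SL}_N$, summing coordinates defines a degree map $\mathbb L\to(\mathbb Z/N)^2$.

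We use three known results.

- We have $\mathrm{SkMod}_G(T^3)\cong \mathrm{HH}_0(\mathrm{SkCat}_G(T^2))$, and $\mathrm{HH}_0$ is Morita invariant. The isomorphism is due to Walker; see [GJS23].
- We have $E_0^{\mathrm{op}}\cong\mathcal D^{S_N}$ [GJV23, Corollary 1.12]. This isomorphism is the composite of the Schur–Weyl map and the shift isomorphism, both of which are homogeneous. For $\mathrm{SL}_N$ it therefore matches the grading by $H_1(T^2;\mathbb Z/N)$ with the grading by degree.
- The skew group ring of a finite group of outer automorphisms of a simple ring is simple [Mon80, Theorem 2.3]. Hence the symmetrizer is full in $\mathcal D\#S_N$, and $\mathrm{HH}_0(\mathcal D^{S_N})\cong\mathrm{HH}_0(\mathcal D\#S_N)$, compatibly with the grading.

**Lemma 6.1.** *The space $\mathrm{HH}_0(\mathcal D\#S_N)$ has a basis indexed by the conjugacy classes of elements of finite order in $\Gamma=\mathbb L\rtimes S_N$.*

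*Proof.* The algebra is a twisted group algebra of $\Gamma$, with a basis $\mathcal X_g$ whose structure constants are powers of $t^{1/N}$. Commutators are spanned by the elements $\mathcal X_h\mathcal X_g\mathcal X_h^{-1}-\mathcal X_g$. So the class of $g$ contributes one dimension if $\mathcal X_g$ commutes with $\mathcal X_h$ for every $h$ centralizing $g$, and nothing otherwise.

Suppose that $g$ has finite order and $h$ centralizes it. Then $\mathcal X_h\mathcal X_g\mathcal X_h^{-1}=\zeta\mathcal X_g$, with $\zeta$ a power of $t^{1/N}$. A power of $\mathcal X_g$ is a scalar, so $\zeta$ is a root of unity. Hence $\zeta=1$.

Suppose that $g=(a,w)$ has infinite order. Then some power of $g$ is a nonzero element $a'$ of the fixed lattice $\mathbb L^w$. As $\omega$ is nondegenerate on $\mathbb L^w$, there is $h\in\mathbb L^w$ with $\omega(h,a')\ne0$. This $h$ centralizes $g$, but $\mathcal X_h$ does not commute with $\mathcal X_{a'}$, hence not with $\mathcal X_g$. ∎

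*Proof of Theorem 1.1.* Let $w\in S_N$ have cycle type $\lambda=(\lambda_1,\dots,\lambda_l)$. The finite-order classes of $\Gamma$ lying over the class of $w$ correspond to the orbits of the centralizer of $w$ on the torsion subgroup of $\mathbb L/(1-w)\mathbb L$.

For $\mathrm{GL}_N$, summing coordinates over cycles gives $\Lambda/(1-w)\Lambda\cong\mathbb Z^l$, which is torsion-free. Each $\lambda$ therefore contributes one class, and $\dim\mathrm{HH}_0(E_0)=\mathcal P(N)$. Theorem 1.2(1) completes this case.

For $\mathrm{SL}_N$, we get $\Lambda/(1-w)\Lambda\cong\mathbb Z^l/\mathbb Z\lambda$, whose torsion is generated by $\lambda/\gcd(\lambda)$. The degree map identifies this torsion with the subgroup of order $\gcd(\lambda)$ in $\mathbb Z/N$. The centralizer preserves degrees, so it acts trivially. Hence the part of $\mathrm{HH}_0(E_0)$ of degree $\delta\in(\mathbb Z/N)^2$ has dimension
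$$\#\{\lambda\vdash N:\ \gcd(\lambda)\,\delta=0\}. \tag{6.1}$$

The skein module is graded by $H_1(T^3;\mathbb Z/N)=(\mathbb Z/N)^3$. By Theorem 1.2(2) it equals $\bigoplus_{m=0}^{N-1}\mathrm{HH}_0(E_m)$, where $m$ is the third coordinate of the degree. The group $\mathrm{SL}_3(\mathbb Z)$ acts compatibly with the grading, and moves any degree to one with third coordinate $0$. So (6.1) gives the dimension in every degree $\delta\in(\mathbb Z/N)^3$.

Summing over $\delta$ gives $\sum_\lambda\gcd(\lambda)^3$. Alternatively, (6.1) equals $\mathcal P(N/d)$ when $\delta$ has order $d$, which gives the second formula. ∎
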